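# Differentially Private Regression with Arbitrary Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without privacy constraints, one can predict as well as the best linear function, up to excess squared risk $O(d/n)$, whatever the distribution of the covariates and whether or not a linear model holds. Known polynomial-time methods satisfying differential privacy (DP) need assumptions on the data, or pay polynomially for the norm of the coefficients, or need a number of records superlinear in $d$. We remove these restrictions. For every distribution with bounded covariates and responses, our $(\varepsilon,\delta)$-DP estimator runs in polynomial time and has excess risk $O(d\log^6(nB/\delta)/(\varepsilon n))$ over the linear functions of norm at most $B$. For $B\ge\sqrt d$ this is minimax optimal up to the logarithmic factor. The estimator trims records against a gradually shrinking ellipsoid, using noisy tests, and never releases the ellipsoid. The method also covers logistic regression with arbitrarily ill-conditioned covariates.

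## 1. Introduction

Differential privacy limits what a published statistic can reveal about any one record (Dwork et al., 2006). A private method caps the influence of each record and adds noise in proportion to the cap. Its accuracy therefore depends on matching the cap to the scale and shape of the data, which are themselves confidential.

For linear regression the non-private benchmark is well understood. If $|Y|\le1$, then $n$ observations in $\mathbb R^d$ suffice for excess squared risk $O(d/n)$ over all linear functions, with no condition on the covariates and no model for the response (Forster and Warmuth, 2002; see also Mourtada et al., 2022). The predictor has to be nonlinear. A method that returns a linear function pays polynomially for the norm $B$ of the competing coefficients (Shamir, 2015).

Existing private methods fall short of this benchmark in different ways. Perturbing sufficient statistics or gradients gives bounds that are polynomial in $B$ or in the condition number (Wang, 2018; Sheffet, 2019; Arora et al., 2022). Private preconditioning avoids this for Gaussian covariates (Milionis et al., 2022), but estimating a covariance matrix in spectral norm takes on the order of $d^{3/2}$ records (Kamath et al., 2022). Reweighting records by a confidence ellipsoid handles arbitrary covariates (Chen et al., 2025; Saha et al., 2026; Zhou, 2026), but these methods assume a correct linear model and privately estimate the whole Gram matrix. Linear dependence on $d$, free of the condition number, has been obtained in exponential time (Liu et al., 2022) and for Gaussian covariates (Anderson et al., 2025). The closest result is that of Brown et al. (2024), whose polynomial-time estimator is accurate when all leverage scores and residuals are bounded.

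This leaves open whether a polynomial-time private method can learn from $\tilde O(d)$ records under an arbitrary distribution, with polylogarithmic dependence on $B$. To our knowledge this was unknown even for constant excess risk.

We answer the question affirmatively, and at the optimal rate. We borrow geometric shrinking from the adaptive trimming scheme that Sopa, Avella Medina and Rush (2026) developed for longitudinal regression, following Karwa and Vadhan (2018) and Biswas et al. (2020). That scheme starts from a conservative region, shrinks it geometrically under the control of noisy tests, recenters at its previous private estimate, and scales the noise to the region it has found. Our contributions are as follows:

(a) **Adaptive trimming with a hidden ellipsoid:** Where that scheme has a ball and a single count test, we use an ellipsoid that is never released and one test per record. We show that all the trimming decisions together reveal little about any one record, however many records are trimmed.

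(b) **Optimal private least squares:** We obtain excess risk $\tilde O(d/(\varepsilon n))$ in polynomial time for every bounded distribution, with a matching lower bound. The dimension can be replaced by an effective dimension that the algorithm need not know.

(c) **Private logistic regression:** For bounded signal strength, we obtain a sample size linear in $d$ and polylogarithmic in $B$, with no condition on the covariance.

Section 2 collects background. Section 3 presents the trimming algorithm, and Section 4 builds the regression estimator from it. Section 5 discusses limitations. All proofs are in the Appendix.

## 2. Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\|u\|_H=(u^\top Hu)^{1/2}$. The map $\mathrm{clip}_M$ is the projection onto $[-M,M]$. The letter $C$ denotes a universal constant that may change between occurrences. Running times count exact arithmetic operations and draws from standard distributions.

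### 2.1 Differential privacy

**Definition 2.1.** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\mathbb P(\mathcal A(S)\in E)\le e^\varepsilon\,\mathbb P(\mathcal A(S')\in E)+\delta$ for all events $E$ and all datasets $S,S'$ that differ by the replacement of one record.

Throughout, $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$ and $n\ge2$. We use the following special case of amplification by subsampling.

**Proposition 2.2** (Balle et al., 2018). Let $\mathcal A$ be $(1,\delta)$-DP on datasets of size $n'\le\varepsilon n/2$. Applying $\mathcal A$ to $n'$ records drawn without replacement from a dataset of size $n$ is $(\varepsilon,\delta)$-DP.

### 2.2 Probability theory

The Hellinger distance is $\mathsf h(P,Q)=\{\int(\sqrt{dP}-\sqrt{dQ})^2\}^{1/2}$. It is a metric, it does not increase under post-processing, and it satisfies $\mathsf h^2\le\mathrm{KL}$ and $\mathsf h^2\le2\,\mathrm{TV}$.

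We write $\xi\sim\mathrm{Logistic}(1/p)$ if $\mathbb P(\xi\ge x)=1/(1+e^{px})$. The event $\{S+\xi\ge3\}$ then has log-odds $p(S-3)$, and $\mathbb P(|\xi|\ge1)\le2e^{-p}$.

## 3. Adaptive differentially private trimming

Our basic tool is Algorithm 1, which takes one short, trimmed least squares step. Given an integer $m\ge2$ and a bound $K\ge2$, its parameters are

$$p=10\log\frac{mK}{\delta},\quad \lambda=\frac{c_0}{p^4},\quad \tau=2^{-12},\quad L=1+\lceil\log_2(mK)\rceil,\quad N=2L\lceil\sqrt m\rceil,\quad \eta=\frac\tau N. \tag{1}$$

Here $c_0\in(0,1)$ is a small universal constant, fixed in the proof of Lemma B.2.

---

**Algorithm 1.** DPTrimStep$((b_j,r_j)_j;m,K,\delta)$

**Input:** at most $m$ records with $\|b_j\|^2\le K$ and $|r_j|\le2$.

1. Let $A_1$ contain all records. Set $\omega_j\gets1$ and $V_j\gets0$ for all $j$.
2. For $t=1,\dots,N$:
   - $H_t\gets\max(1,2^{L-t})\,I+\sum_j\omega_jb_jb_j^\top$.
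   - $u_t\gets\eta H_t^{-1}\sum_{j\in A_t}r_jb_j$.
   - For $j\in A_t$, set $V_j\gets V_j+|b_j^\top u_t|$ and then $S_j(t)\gets b_j^\top H_t^{-1}b_j/\lambda+16V_j$.
   - $A_{t+1}\gets\{j\in A_t:S_j(t)+\xi_{j,t}<3\}$, with $\xi_{j,t}\overset{iid}\sim\mathrm{Logistic}(1/p)$.
   - $\omega_j\gets\omega_j/2$ for every $j\notin A_{t+1}$.

**Output:** $\hat U\sim\mathcal N(U,H_N^{-1})$, where $U=\sum_tu_t$.

---

We call the records in $A_t$ *active* and the others *flagged*. The ellipsoid $\{b:b^\top H_t^{-1}b\le\lambda\}$ plays the role of the ball in Sopa et al. (2026). It initially contains all records and shrinks by a factor of at most $\sqrt2$ per round. A record is flagged when it falls well outside the ellipsoid, or when its fitted value has moved too far.

Two features prevent any record from suddenly becoming influential. First, flagged records fade out at the same geometric rate instead of being deleted, so their leverage never increases again. Second, the fit is accumulated from small increments and is never recomputed, so flagging a record does not make other fitted values jump.

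The main result of this section says that the step is private, and that it captures a fixed fraction of the improvement offered by any linear function.

**Theorem 3.1.** Suppose that $m\ge1/\lambda$.

**(a) Privacy.** Algorithm 1 is $(1,\delta)$-DP.

**(b) Progress.** Run Algorithm 1 on $m-1$ iid copies of $(b,r)$. Let $g=\mathrm{clip}_1(b^\top\hat U)$, with $(b,r)$ a fresh copy. For every vector $\theta$,

$$\mathbb E[2rg-g^2]\ge\frac\tau3\Big(\mathbb E\big[2r\,b^\top\theta-(b^\top\theta)^2\big]-\frac{\|\theta\|^2}m\Big)-\frac{Cp^4}{m}\Big(1+\log\det\big(I+m\,\mathbb E[bb^\top]\big)\Big).$$

The proof is in Appendix B. It treats the trimming decisions of all *other* records as if they were published, and bounds the likelihood ratio of this enlarged output with and without record $i$. The resulting cost is proportional to the largest leverage that record $i$ attains. This cost is uniformly small, which gives privacy. Its sum over $i$ is bounded by a log-determinant, which gives generalization.

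### 3.1 Discussion

Private leverage filtering is due to Brown et al. (2023) and Duchi et al. (2023). The latter also use noisy per-record thresholds and compare the laws of the removed sets. Brown et al. (2024) add a residual filter. These methods are designed for data with few outliers, whereas Algorithm 1 stays private when any number of records is flagged.

Several other ingredients have precedents. Noise shaped by the Gram matrix appears in Blocki et al. (2012) and Wang (2018). Per-record privacy accounting is studied by Feldman and Zrnic (2021), and generalization through leave-one-out divergences by Feldman and Steinke (2018). Our count of high-leverage records is an elliptical potential argument (Abbasi-Yadkori et al., 2011). Our count of fast-moving records resembles the width reduction of Christiano et al. (2011).

## 4. Differentially private regression

### 4.1 Set-up and assumptions

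We observe $n$ iid copies of $(X,Y)$, with $X\in\mathbb R^d$ and $\|X\|\le1$. No other condition is placed on their joint distribution. For a loss $\ell$, let $\mathcal R(f)=\mathbb E\,\ell(f(X),Y)$, and write $\mathcal R(v)$ for the risk of $x\mapsto x^\top v$. Define the effective dimension

$$d_\kappa=\log\det\big(I+\mathbb E[XX^\top]/\kappa\big)\le\operatorname{rank}\big(\mathbb E[XX^\top]\big)\log(1+1/\kappa).$$

**Assumption 4.1.** The loss $\ell(z,y)\ge0$ is differentiable in $z$, and $\ell(0,y)\le1$. Put $r(z,y)=-\frac12\partial_z\ell(z,y)$. There is $\mu\in(0,1]$ such that, for all $z,s,y$,

$$\mu s^2\le\ell(z+s,y)-\ell(z,y)+2r(z,y)s\le s^2 .$$

There is also $M\in(0,2/\mu]$ such that, for every $y$, the interval $[-M,M]$ contains the minimizer of $\ell(\cdot,y)$, and $|r(\cdot,y)|\le2$ on this interval.

**Example 1.** The squared loss $\ell(z,y)=(z-y)^2$ with $|y|\le1$ satisfies Assumption 4.1 with $\mu=M=1$.

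### 4.2 Estimation

We apply Algorithm 1 repeatedly, each time recentering the responses at the current private predictor. This is a form of gradient boosting (Friedman, 2001; Kalai and Kanade, 2009). The current predictor is also appended as a covariate, so that its difference from any linear function is linear in the enlarged covariates.

---

**Algorithm 2.** DPTrimReg$((X_i,Y_i)_{i=1}^n;\varepsilon,\delta,\kappa)$

1. Set $T\gets\lceil3\log(n)/(\tau\mu)\rceil$, $m\gets1+\lfloor\varepsilon n/(2T)\rfloor$, $K\gets2/\kappa$ and $f_0\gets0$. If $m<1/\lambda$, output $f_0$.
2. Draw $T$ disjoint random batches of $m-1$ records each.
3. For $k=1,\dots,T$:
   - Define $b_k(x)=\big(\sqrt{\mu/(m\kappa)}\,x,\ f_{k-1}(x)/M\big)\in\mathbb R^{d+1}$.
   - Let $\hat U_k$ be the output of Algorithm 1 on the pairs $\big(b_k(X_i),\,r(f_{k-1}(X_i),Y_i)\big)$ from batch $k$.
   - Define $f_k(x)=\mathrm{clip}_M\big(f_{k-1}(x)+\mathrm{clip}_1(b_k(x)^\top\hat U_k)\big)$.

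**Output:** $\hat f=f_T$, represented by $(\hat U_1,\dots,\hat U_T)$.

---

**Theorem 4.2.** Let Assumption 4.1 hold, let $\kappa\in(0,1]$, and put $\Lambda=\log(n/(\kappa\delta))$.

**(a) Privacy.** Algorithm 2 is $(\varepsilon,\delta)$-DP.

**(b) Error Bound.** For every distribution of $(X,Y)$,

$$\mathbb E\,\mathcal R(\hat f)\le\inf_{v\in\mathbb R^d}\big\{\mathcal R(v)+\kappa\|v\|^2\big\}+\frac{C\Lambda^5(d_\kappa+\Lambda)}{\mu^2\varepsilon n}.$$

**(c) Computation.** The running time is polynomial in $n$, $d$ and $\log(1/\kappa)$.

### 4.3 Least squares

For $B\ge1$, write

$$\Delta_n=\frac{d\log^6(nB/\delta)}{\varepsilon n}.$$

**Corollary 4.3.** Consider the squared loss and take $\kappa=1/(nB^2)$. For every distribution with $\|X\|\le1$ and $|Y|\le1$,

$$\mathbb E\,\mathcal R(\hat f)-\inf_{\|v\|\le B}\mathcal R(v)\le C\Delta_n .$$

The next bound, which follows from a standard coupling argument, shows that only the logarithmic factor can be improved.

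**Proposition 4.4.** Let $B\ge\sqrt d$ and $\delta\le\varepsilon$. For every $(\varepsilon,\delta)$-DP estimator $\tilde f$, efficient or not, there is a distribution as in Corollary 4.3 with

$$\mathbb E\,\mathcal R(\tilde f)-\inf_{\|v\|\le B}\mathcal R(v)\ge\min\Big\{\frac14,\frac d{24\,\varepsilon n}\Big\}.$$

Thus the minimax rate is $\min\{1,d/(\varepsilon n)\}$ up to logarithmic factors, and it is attained in polynomial time.

### 4.4 Logistic regression

Let $Y\in\{-1,1\}$, and let $\mathcal R_0$ be the risk under $\ell_0(z,y)=\log(1+e^{-yz})$. Adding a penalty on the predicted value brings this loss under Assumption 4.1.

**Corollary 4.5.** Let $a,B\ge1$. There are polynomial-time $(\varepsilon,\delta)$-DP estimators $\hat f_1,\hat f_2$ such that the following hold for every distribution with $\|X\|\le1$ and every $\|v\|\le B$.

**(a)** If $|X^\top v|\le a$ almost surely, then $\mathbb E\,\mathcal R_0(\hat f_1)-\mathcal R_0(v)\le Ce^{2a}\Delta_n$.

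**(b)** If $\mathbb E(X^\top v)^2\le a^2$, then $\mathbb E\,\mathcal R_0(\hat f_2)-\mathcal R_0(v)\le C(a^4\Delta_n)^{1/3}$.

The parameter $a$ measures signal strength and is invariant under linear changes of the covariates. Ill-conditioning enters only through $\log B$.

## 5. Discussion

Our bounds concern prediction and do not provide coefficient estimates or confidence intervals. They hold in expectation and under approximate DP. We have not optimized the constants or the power of the logarithm, and we make no claim about performance at moderate sample sizes. The rate in Corollary 4.3 is optimal up to logarithms when $B\ge\sqrt d$. We do not claim that the dependence on $a$, or the exponent $1/3$, in Corollary 4.5 is optimal.

Theorem 4.2 depends on the covariance only through $d_\kappa$, although the covariance is unknown and never estimated. This contrasts with private mean estimation in Euclidean norm, where an unknown covariance can force a dependence on the ambient dimension (Gaucher et al., 2026). It would be interesting to obtain our rate under pure DP, and for the logistic loss with unbounded signal strength.

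## Appendix A. Auxiliary Results

We use two standard facts. If $0\preceq E\prec H$, then

$$\log\det(H-E)\le\log\det H-\operatorname{tr}(H^{-1}E),\qquad (H-E)^{-1}\succeq H^{-1}+H^{-1}EH^{-1}. \tag{2}$$

**Lemma A.1.** Let $P,Q$ be laws of a binary variable $Z$ whose log-odds differ by $\psi$, and let $\mathcal L=\log(dP/dQ)$. If $a\ge1$ and $a|\psi|\le1/8$, then $\mathbb E_P\exp(a\mathcal L-4a^2\psi^2Z)\le1$.

*Proof.* Take $\psi$ to be the log-odds under $P$ minus that under $Q$. With $h=P(Z=1)$, we have $\mathcal L=\psi Z+\log(1+h(e^{-\psi}-1))$. Put $y=a\psi$. Since $1+x\le e^x$, the expectation is at most

$$\exp\big(h\,[\,a(e^{-\psi}-1)+e^{y-4y^2}-1\,]\big).$$

Using $e^x-1\le x+x^2$ for $x\le1$, the bracket is at most $(-y+y^2)+(y-4y^2+\frac94y^2)\le0$. ∎

**Lemma A.2.** Let $P=\mathcal N(0,I)$ and $Q=\mathcal N(w,J^{-1})$, where $J=I-s\,ee^\top$ and $\|e\|=1$. Let $\mathcal L=\log(dP/dQ)$. If $a\ge1$ and $a|s|\le1/4$, then $\mathbb E_Pe^{a\mathcal L}\le\exp(3a^2(\|w\|^2+s^2))$.

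*Proof.* We have $\mathcal L(z)=-w^\top Jz-\frac s2(e^\top z)^2+\frac12w^\top Jw-\frac12\log(1-s)$. By Cauchy–Schwarz,

$$\log\mathbb E_Pe^{a\mathcal L}\le a^2\|Jw\|^2+\tfrac a2w^\top Jw-\tfrac14\log(1+2as)-\tfrac a2\log(1-s).$$

The first two terms sum to at most $3a^2\|w\|^2$, because $\|J\|\le5/4$. The last two sum to at most $\frac32a^2s^2$, because $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. ∎

**Lemma A.3.** If $|g|\le1$ and $|\varphi|\le5|g|$, then $\mathbb E_Q\varphi\ge\mathbb E_P\varphi-\mathbb E_Pg^2-30\,\mathsf h^2(P,Q)$.

*Proof.* Note that $|dP-dQ|\le2\sqrt{dP}\,|\sqrt{dP}-\sqrt{dQ}|+(\sqrt{dP}-\sqrt{dQ})^2$. By Cauchy–Schwarz,

$$|\mathbb E_P\varphi-\mathbb E_Q\varphi|\le10\,\mathsf h\,(\mathbb E_Pg^2)^{1/2}+5\mathsf h^2\le\mathbb E_Pg^2+30\,\mathsf h^2.\qquad∎$$

## Appendix B. Proofs of Section 3

Throughout, $m\ge1/\lambda$. It then follows from (1) that $3\le L\le p$ and

$$\delta_0:=3mNe^{-p}\le\delta/(10m^2).$$

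Let $\omega_j(t)$ be the weight of record $j$ at the start of round $t$. For $t\le N+1$, write $H_t=\rho_tI+G_t$, where $\rho_t=\max(1,2^{L-t})$ and $G_t=\sum_j\omega_j(t)b_jb_j^\top$. Define

$$\sigma_j(t)=\omega_j(t)\,b_j^\top H_t^{-1}b_j,\qquad\bar\sigma_j=\max_{t\le N}\sigma_j(t),\qquad D=\log\det(I+G_1),$$

$$q_t=\sum_{j\in A_t}r_jb_j,\qquad e_t=q_t^\top H_t^{-1}q_t,\qquad\mathcal E=\eta\sum_{t=1}^Ne_t .$$

Let $F_t=A_t\setminus A_{t+1}$ and $F=\bigcup_tF_t$. Unless a round is specified, $V_j$ denotes its final value. We call round $t$ *safe* if every $j\in A_t$ with $S_j(t)\ge4$ belongs to $F_t$.

### B.1 Deterministic properties

**Lemma B.1.** The following hold for every outcome of the tests.

1. $H_t\succeq I$, $\ \frac12H_t\preceq H_{t+1}\preceq H_t-\frac12\sum_{j\in F_t}b_jb_j^\top$, and $\|u_t\|_{H_t}\le\tau/L$.
2. $\sum_j\bar\sigma_j\le2D$.
3. $\sum_jV_j^2\le\tau\mathcal E$.
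4. If all rounds before $t$ are safe, then for every $j$ we have $\sigma_j(t)\le8\lambda$, and $V_j\le1/2$ at the end of round $t$.

*Proof.* **Property 1.** The matrix inequalities follow from the update rules. Since $\sum_{j\in A_t}b_jb_j^\top\preceq H_t$, we have $e_t\le\sum_{j\in A_t}r_j^2\le4m$. Hence $\|u_t\|_{H_t}=\eta\sqrt{e_t}\le\tau/L$.

It follows that $\sigma_j(t)$ is nondecreasing up to and including the round in which $j$ is flagged. Afterwards it is nonincreasing, since $\omega_j$ halves while $H_t^{-1}$ at most doubles.

**Property 2.** Let $\phi_t=\log\det(I+G_t/\rho_t)$. By (2), replacing $G_t$ with $G_{t+1}$ lowers this quantity by at least $\frac12\sum_{j\in F_t}\sigma_j(t)$. Replacing $\rho_t$ with $\rho_{t+1}$ then raises it by at most

$$\log\det(I+G_1/\rho_{t+1})-\log\det(I+G_1/\rho_t).$$

This is because $G_{t+1}\preceq G_1$, and $x\mapsto\log\frac{1+x/\rho_{t+1}}{1+x/\rho_t}$ is nondecreasing. Summing over $t$ and using $\rho_{N+1}=1$ gives

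$$\phi_{N+1}+\tfrac12\sum_{j\in F}\bar\sigma_j\le D .$$

Finally, $\sum_{j\notin F}\bar\sigma_j\le\operatorname{tr}(G_{N+1}H_{N+1}^{-1})\le\phi_{N+1}$, because $x/(1+x)\le\log(1+x)$.

**Property 3.** By Minkowski's inequality and Cauchy–Schwarz,

$$\Big(\sum_jV_j^2\Big)^{1/2}\le\sum_t\Big(\sum_{j\in A_t}(b_j^\top u_t)^2\Big)^{1/2}\le\eta\sum_t\sqrt{e_t}\le\sqrt{\tau\mathcal E}.$$

**Property 4.** Initially $\sigma_j(1)\le K/\rho_1\le1/m\le\lambda$ and $V_j=0$. A record that stays active after a safe round had $\sigma_j<4\lambda$ and $V_j<1/4$ in that round. In the next round, $\sigma_j$ at most doubles and $V_j$ grows by at most $\tau/L\le1/4$. For a flagged record, neither quantity increases. ∎

### B.2 Deleting one record

**Lemma B.2.** Fix a dataset and a record $i$. Let $P$ be the law of $\hat U$, and let $Q$ be its law when record $i$ is deleted and the parameters (1) are unchanged. For every event $E$,

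$$P(E)\le e^{1/2}Q(E)+3\delta_0,\qquad Q(E)\le e^{1/2}P(E)+3\delta_0 .$$

Moreover, $\mathsf h^2(P,Q)\le Cp^3\,\mathbb E\bar\sigma_i+4\delta_0$, where the expectation refers to the run on the full dataset.

*Proof.* We may assume $b_i\ne0$, since otherwise $P=Q$.

**Step 1: an enlarged output.** Consider the transcript that lists, in order:

- the variables $(\xi_{i,t})_{t\le N}$;
- round by round, the indicators $Z_{j,t}=\mathbb 1\{j\in F_t\}$ of the active records $j\ne i$;
- the output $\hat U$.

The run without record $i$ draws $(\xi_{i,t})_t$ and ignores it. It suffices to prove the claims for the two laws of the transcript, which we again call $P$ and $Q$.

The transcript before round $t$ determines all the round-$t$ quantities of both runs. We mark those of the run without record $i$ by a superscript $0$. The weights and active status of all records $j\ne i$ agree in the two runs. Given the past, the $Z_{j,t}$ are independent under both laws, and their log-odds differ by

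$$\psi_{j,t}=p\,\big(S_j(t)-S_j^0(t)\big).$$

We always evaluate safety with the scores of the full run, including those of record $i$. Let $t^*$ be the first unsafe round, with $t^*=\infty$ if there is none. In Steps 2 and 3, $t$ ranges over the rounds with $t\le\min(t^*,N)$. Let $\sigma^*$ be the maximum of $\sigma_i(t)$ over these rounds. By Lemma B.1, $\sigma^*\le\min(\bar\sigma_i,8\lambda)$, and we take $c_0$ small enough that $8\lambda\le1/2$.

**Step 2: the effect on the fit.** Let $c_t=\sqrt{\omega_i(t)}\,b_i$, so that $H_t^0=H_t-c_tc_t^\top$. Subtracting $H_t^0u_t^0=\eta q_t^0$ from $H_tu_t=\eta q_t$ gives

$$H_t^0(u_t-u_t^0)=\gamma_tc_t,\qquad\gamma_t=\eta r_i\mathbb 1\{i\in A_t\}-c_t^\top u_t .$$

By the Sherman–Morrison formula, $(H_t^0)^{-1}c_t=H_t^{-1}c_t/(1-\sigma_i(t))$. Therefore $\|u_t-u_t^0\|_{H_t}\le2|\gamma_t|\sqrt{\sigma^*}$.

The rounds in which $i$ is active contribute at most $2\tau+1/2$ to $\sum_t|\gamma_t|$, by Property 4. When $s\ge1$ rounds have passed since $i$ was flagged, we have $\sigma_i(t)\le\min(1,2^{-s}K)\le\min(1,2^{L-s})$ and $|\gamma_t|\le\sqrt{\sigma_i(t)}\,\tau/L$. These rounds contribute at most $(L+3)\tau/L\le2\tau$. Thus $\sum_t|\gamma_t|\le1$, and

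$$\sum_t\|u_t-u_t^0\|_{H_t}\le2\sqrt{\sigma^*}. \tag{3}$$

For $j\ne i$, put $\nu_j=\sum_{t:\,j\in A_t}|b_j^\top(u_t-u_t^0)|$. Then $|V_j-V_j^0|\le\nu_j$ in every round under consideration. Minkowski's inequality and (3) give

$$\sum_{j\ne i}\nu_j^2\le4\sigma^*. \tag{4}$$

**Step 3: the effect on the tests.** For active $j\ne i$, let $\pi_{j,t}=(b_j^\top H_t^{-1}c_t)^2$. By Cauchy–Schwarz, $\pi_{j,t}\le\sigma_i(t)\sigma_j(t)\le8\lambda\sigma^*\le64\lambda^2$. By Sherman–Morrison, $0\le\sigma_j^0(t)-\sigma_j(t)\le2\pi_{j,t}$. Hence

$$|\psi_{j,t}|\le p\,(2\pi_{j,t}/\lambda+16\nu_j)\le48p\sqrt{8\lambda}. \tag{5}$$

Next we sum $\pi_{j,t}$ over the records that are actually flagged. Put

$$\chi_t=b_i^\top H_t^{-1}b_i,\qquad x_t=\sum_{j\in F_t\setminus\{i\}}\frac{\pi_{j,t}}{\sigma_i(t)}.$$

We have $x_t\le1$, because $\sum_{j\in A_t}b_jb_j^\top\preceq H_t$. Property 1 and (2) give $\chi_{t+1}\ge\chi_t(1+x_t/2)\ge\chi_te^{x_t/3}$. Since $I\preceq H_t\preceq2^LI$ for all $t$, it follows that $\sum_tx_t\le3L$. Thus $\sum_{j,t}Z_{j,t}\pi_{j,t}\le3L\sigma^*$.

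Each record is flagged at most once. Combining this bound with (4), (5) and $\pi_{j,t}\le64\lambda^2$ yields

$$\sum_{j,t}Z_{j,t}\psi_{j,t}^2\le2p^2(768L+1024)\,\sigma^*. \tag{6}$$

**Step 4: the likelihood ratio.** Let $\tilde Q$ follow the conditional laws of $Q$ through round $t^*$, and those of $P$ afterwards. If $t^*=\infty$, it also follows $Q$ for the output. Then $\mathrm{TV}(Q,\tilde Q)\le Q(t^*\le N)$.

For small $c_0$, (5) gives $|\psi_{j,t}|\le1$. So under $Q$, given a safe past, a record $j\ne i$ with $S_j(t)\ge4$ stays active with probability at most $e^{1-p}$. Record $i$ can do so only if $\xi_{i,t}<-1$. A union bound gives

$$\mathrm{TV}(Q,\tilde Q)\le\delta_0. \tag{7}$$

If $t^*=\infty$, the two conditional laws of the output are $\mathcal N(U,H_N^{-1})$ and $\mathcal N(U^0,(H_N^0)^{-1})$. Since $H_N^0\preceq H_N\preceq H_t$, we may use (3) after centering and whitening by either law. The pair then has the form in Lemma A.2, with $\|w\|^2\le4\sigma^*$ and $|s|\le2\sigma^*$. The bound of that lemma is at most $\exp(24a^2\sigma^*)$.

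Let $R$ be either $P$ or $\tilde Q$, and let $\mathcal L$ be the log-likelihood ratio of $R$ against the other law. Define

$$W=4\sum_{j,\ t\le t^*}Z_{j,t}\psi_{j,t}^2+24\sigma^*\,\mathbb 1\{t^*=\infty\}.$$

By (6) and $L\le p$, we have $W\le C_1p^3\sigma^*$ for a universal constant $C_1$ that does not depend on $c_0$.

Since $\lambda=c_0/p^4$, we can choose $c_0$ so small that $128C_1c_0\le1$ and the conditions of Lemmas A.1 and A.2 hold for all $1\le a\le4p$. Applying those lemmas successively, conditionally on the past, gives

$$\mathbb E_R\exp(a\mathcal L-a^2W)\le1,\qquad1\le a\le4p. \tag{8}$$

Take $a=4p$. Then $a^2W\le128C_1p^5\lambda\le p$, so Markov's inequality gives $R(\mathcal L>1/2)\le e^{-p}\le\delta_0$. Together with (7), this proves both inequalities for events.

Now take $a=1$ and $R=P$ in (8). Jensen's inequality gives $\mathrm{KL}(P\|\tilde Q)\le\mathbb E_PW\le C_1p^3\,\mathbb E\bar\sigma_i$. The last claim follows from $\mathsf h^2(P,Q)\le2\,\mathrm{KL}(P\|\tilde Q)+4\,\mathrm{TV}(\tilde Q,Q)$. ∎

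### B.3 Progress on the sample

**Lemma B.3.** Fix a dataset and a vector $\theta$. Put $g_j=\mathrm{clip}_1(b_j^\top\hat U)$ and

$$\Gamma=\sum_j\big[2r_j\,b_j^\top\theta-(b_j^\top\theta)^2\big]-\|\theta\|^2 .$$

Then $\mathbb E\sum_j(2r_jg_j-2g_j^2)\ge\frac\tau3\Gamma-25D/\lambda-1$.

*Proof.* Condition on the test noise, and suppose first that all $|\xi_{j,t}|<1$. Every round is then safe, so all $V_j\le1/2$. Every flagged record had a score above $2$, so it has $\bar\sigma_j>\lambda$ or $V_j>1/16$. By Lemma B.1,

$$|F|\le2D/\lambda+256\tau\mathcal E. \tag{9}$$

*The gain is at least about $\mathcal E$.* Write $z_j=b_j^\top U$. We have

$$\mathcal E=\sum_tq_t^\top u_t=\sum_jr_j\sum_{t:\,j\in A_t}b_j^\top u_t .$$

A flagged record contributes at most $2V_j\le1$ to this sum. Hence $\sum_{j\notin F}r_jz_j\ge\mathcal E-|F|$.

For $j\notin F$, we have $|z_j|\le V_j\le1/2$ and $b_j^\top\hat U=z_j+\zeta_j$, where $\zeta_j$ is centered Gaussian with variance at most $\bar\sigma_j$. Therefore

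$$|\mathbb Eg_j-z_j|\le\mathbb E(|\zeta_j|-\tfrac12)_+\le\bar\sigma_j/2,\qquad\mathbb Eg_j^2\le V_j^2+\bar\sigma_j .$$

For $j\in F$, we use $2r_jg_j-2g_j^2\ge-6$. Summing, and applying Lemma B.1 and (9),

$$\mathbb E\Big[\sum_j(2r_jg_j-2g_j^2)\,\Big|\,\xi\Big]\ge2\mathcal E-2\tau\mathcal E-8|F|-8D\ge\mathcal E-24D/\lambda. \tag{10}$$

*The quantity $\mathcal E$ controls $\Gamma$.* Let $s_j=b_j^\top\theta$. For $t\ge L$ we have $\rho_t=1$, and so

$$e_t\ge2q_t^\top\theta-\theta^\top H_t\theta=\sum_{j\in A_t}(2r_js_j-s_j^2)-\sum_{j\notin A_t}\omega_j(t)s_j^2-\|\theta\|^2 .$$

If $j\notin A_t$, then $\omega_j(t)\le1/2$, which gives $2r_js_j-s_j^2+\omega_j(t)s_j^2\le2r_j^2\le8$. Thus $\Gamma\le e_t+8|F|$.

At least $N/2$ rounds have $t\ge L$, so one of them has $e_t\le2\mathcal E/\tau$. With (9), this gives $\Gamma\le3\mathcal E/\tau+16D/\lambda$. The right side of (10) is therefore at least $\frac\tau3\Gamma-25D/\lambda$.

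The event that some $|\xi_{j,t}|\ge1$ has probability at most $\delta_0$. On it, the sum of interest is at least $-6m$, while $\frac\tau3\Gamma\le m$ because $\Gamma\le4m$. This event costs at most $7m\delta_0\le1$ in expectation. ∎

### B.4 Proof of Theorem 3.1

For part (a), let $P$ and $P'$ be the output laws on two datasets that differ in record $i$. Deleting that record gives the same law $Q$ in both cases. Applying Lemma B.2 twice, we obtain $P(E)\le eP'(E)+8\delta_0\le eP'(E)+\delta$.

For part (b), draw $m$ iid records. Let $P$ be the conditional output law on all of them, and let $Q_i$ be the conditional output law without record $i$. Put $\varphi_i=2r_ig_i-g_i^2$, viewed as a function of the output, and note that $|\varphi_i|\le5|g_i|$.

Record $i$ is a fresh observation for the run that omits it. Hence, by Lemma A.3,

$$m\,\mathbb E[2rg-g^2]=\sum_i\mathbb E\,\mathbb E_{Q_i}\varphi_i\ge\mathbb E\sum_i\mathbb E_P(2r_ig_i-2g_i^2)-30\,\mathbb E\sum_i\mathsf h^2(P,Q_i).$$

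Lemma B.3 bounds the first term. By Lemma B.2 and Property 2 of Lemma B.1,

$$\sum_i\mathsf h^2(P,Q_i)\le Cp^3D+4m\delta_0 .$$

Together these give $m\,\mathbb E[2rg-g^2]\ge\frac\tau3\mathbb E\Gamma-Cp^4(1+\mathbb ED)$. Concavity of $\log\det$ gives $\mathbb ED\le\log\det(I+m\,\mathbb E[bb^\top])$. Dividing by $m$ completes the proof. ∎

## Appendix C. Proofs of Section 4

### C.1 Proof of Theorem 4.2

**(a)** For any values of the data, the inputs to Algorithm 1 satisfy $\|b_k(x)\|^2\le1/\kappa+1\le K$ and $|r|\le2$. Replacing one sampled record changes a single batch. That stage is $(1,\delta)$-DP given the earlier stages, and the later stages depend on the record only through its output. Since $T(m-1)\le\varepsilon n/2$, Proposition 2.2 applies.

**(b)** Fix $v$, and put $\mathcal X_k=\mathcal R(f_k)-\mathcal R(v)-\kappa\|v\|^2$. Note that $\mathcal X_0\le1$. If $m<1/\lambda$, then $\varepsilon n\le C\Lambda^5/\mu$ and the claim is trivial. Assume otherwise.

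Condition on $f=f_{k-1}$, which is independent of batch $k$. Write $b=b_k(X)$, $r=r(f(X),Y)$ and $s=X^\top v-f(X)$. Choose

$$\theta=\mu\big(\sqrt{m\kappa/\mu}\;v,\ -M\big).$$

Then $b^\top\theta=\mu s$ and $\|\theta\|^2\le\mu m\kappa\|v\|^2+4$. The lower bound in Assumption 4.1 gives

$$2r\,b^\top\theta-(b^\top\theta)^2=\mu(2rs-\mu s^2)\ge\mu\big[\ell(f(X),Y)-\ell(X^\top v,Y)\big].$$

The first parenthesis in Theorem 3.1(b) is therefore at least $\mu\mathcal X_{k-1}-4/m$.

The determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks. Hence

$$\log\det(I+m\,\mathbb E[bb^\top])\le d_\kappa+\log(1+m).$$

Clipping to $[-M,M]$ does not increase the loss. So the upper bound in Assumption 4.1 gives $\ell(f_k(X),Y)\le\ell(f(X),Y)-(2rg-g^2)$. Since $p\le C\Lambda$, Theorem 3.1(b) yields

$$\mathbb E\mathcal X_k\le\Big(1-\frac{\tau\mu}3\Big)\mathbb E\mathcal X_{k-1}+\frac{C\Lambda^4(d_\kappa+\Lambda)}m .$$

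Iterating, we obtain $\mathbb E\mathcal X_T\le1/n+C\Lambda^4(d_\kappa+\Lambda)/(\mu m)$. The claim follows from $m\ge\varepsilon n/(2T)$ and $T\le C\Lambda/\mu$.

**(c)** Whenever the loop is entered, $T\le n$. Each stage has $N=O(\sqrt n\log(n/\kappa))$ rounds, and each round costs $O(nd^2+d^3)$ operations. Evaluating $f_k$ at one point costs $O(kd)$. ∎

### C.2 Proof of Corollary 4.3

With $\kappa=1/(nB^2)$, we have $\kappa\|v\|^2\le1/n$ for $\|v\|\le B$. Also $d_\kappa\le Cd\Lambda$ and $\Lambda\le2\log(nB/\delta)$. Theorem 4.2 thus bounds the excess risk by $C\Delta_n/\mu^2$ under Assumption 4.1. For the squared loss, $\mu=1$. ∎

### C.3 Proof of Proposition 4.4

Let $q=\min\{1/d,\,1/(6\varepsilon n)\}$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. For $v\in\{-1,1\}^d$, let $(X,Y)=(\mathbf e_k,v_k)$ with probability $q$ for each $k$, and let $(X,Y)=(0,0)$ otherwise. Then $\|v\|\le B$ and $\mathcal R(v)=0$.

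Replacing one record changes the law of $\tilde f$ by at most $e^\varepsilon-1+\delta\le3\varepsilon$ in total variation. Flipping $v_k$ changes $nq$ records in expectation, so it changes that law by at most $3\varepsilon nq\le1/2$.

For uniformly random $v$, it follows that $\mathbb P(v_k\tilde f(\mathbf e_k)\le0)\ge1/4$. On this event the squared error at $\mathbf e_k$ is at least $1$. The average risk is therefore at least $dq/4$, and some $v$ attains this bound. ∎

### C.4 Proof of Corollary 4.5

In both parts we run Algorithm 2 with $\kappa=1/(nB^2)$ and a modified loss $\ell\ge\ell_0$. We use $|\partial_z\ell_0|\le1$ and $e^{-|z|}/4\le\partial_z^2\ell_0\le1/4$.

**(a)** Take $\mu=e^{-a}/8$ and $\ell=\ell_0+\mu(|z|-a)_+^2$. Then $2\mu\le\partial_z^2\ell\le2$ almost everywhere, and Assumption 4.1 holds with $M=a+1/(2\mu)$. The two losses agree at $X^\top v$. The bound $C\Delta_n/\mu^2$ from Section C.2 gives the claim.

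**(b)** Take $\mu=(\Delta_n/a^2)^{1/3}$. If $\mu>1/2$, the zero predictor satisfies the claim. Otherwise take $\ell=\ell_0+\mu z^2$, which satisfies Assumption 4.1 with $M=1/(2\mu)$. The penalty adds at most $\mu a^2$ to the risk of $v$. The excess logistic risk is therefore at most $\mu a^2+C\Delta_n/\mu^2\le C(a^4\Delta_n)^{1/3}$. ∎
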